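\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\uu}{{\bar u}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Model Smagorinsky floods to any order with proved error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing flood models based on the Smagorinsky closure alter the free surface condition, and assume that the resulting expansion stays valid when the alteration is removed. We keep the physical boundary conditions and expand in the ratio~$\delta$ of shear to mean velocity. For the three dimensional hydrostatic equations over uneven ground we construct, for every~$n$, an energy dissipating model with $n$~shear fields. We prove that its error in depth and mean velocity is $O(\delta^{2n+2})$. The bound allows large changes of depth and any Froude number, and holds for as long as the limiting Saint-Venant flow is smooth, wet and moving. The proof accommodates the vanishing of the eddy viscosity at the surface. The model with one shear field gives the exact long wave threshold for roll waves. It also shows that the effective lateral mixing depends strongly on the Froude number, and can be negative.
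\end{abstract}

\paragraph{Keywords:} turbulent flood, Smagorinsky closure, shallow water equations, error bounds, roll waves

\section{Introduction}

A turbulent layer of fluid, of depth~$\eta$ and depth averaged velocity~$\uu$, flows over ground $z=b(x)$, where $x$ has one or two components. We derive a sequence of models of this flow and prove how accurate they are. In the scaled variables of Section~\ref{sec:eq}, and with $D=\partial_t+\uu\cdot\nabla$, the simplest new model is
\begin{subequations}\label{eq:m1}
\begin{align}
\eta_t+\nabla\cdot(\eta\uu)&=0\,,\\
D\uu+\frac{\delta^2}{25\eta}\nabla\cdot(\eta B\otimes B)
&=G-g\nabla(\eta+b)-\frac{|A|A}{\eta}\,,\\
DB+B\cdot\nabla\uu-\frac{4\delta}{55}\Big[B\cdot\nabla B+\frac{B}{2\eta}\nabla\cdot(\eta B)\Big]
&=\frac{55}{8\delta}\,\frac{|A|A-|B|B}{\eta}\,,\\
A+\tfrac{11}{40}\delta(B-A)&=\uu\,.
\end{align}
\end{subequations}
Here $G$ and~$g$ are the lateral and normal gravity. The field~$A$ measures the shear at the bed and sets the drag. The field~$B$ measures the interior shear; it carries momentum, and vertical mixing relaxes it towards~$A$. The parameter is $\delta=1/(c_u+2/5)$, where $c_u$ is the slip coefficient of the bed. Theorem~\ref{thm:main} proves that \eqref{eq:m1} has error $O(\delta^4)$, and that each further shear field gains two more orders.

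Roberts, Georgiev and Strunin~\cite{RGS} introduced the Smagorinsky closure as a basis for flood models. They added an artificial surface stress proportional to $1-\gamma$, expanded a slow manifold about $\gamma=0$, and then set $\gamma=1$. Cao and Roberts~\cite{CR12,CR14} took the expansion further and included three dimensions and topography. They state as an assumption that its domain of validity reaches $\gamma=1$. That value is delicate, because there the eddy viscosity of channel flow vanishes at the surface. We know of no error bound for these models. At fixed closure constants, the equilibrium drag of~\cite{RGS} has a relative error of order~$\delta$ (Section~\ref{sec:channel}).

Several of our ingredients have precedents. Weak shear is the basis of Teshukov's model~\cite{Tesh}. Luchini and Charru~\cite{LC} and Richard et al.~\cite{RRV,RCV} derive formal long wave theories of turbulent channel flow, the latter with an extra shear variable, and Noble and Vila~\cite{NV} treat power law films. Galerkin projection across the depth underlies the models of Ruyer-Quil and Manneville~\cite{RM} and of Kowalski and Torrilhon~\cite{KT}. The doubling of order at Gauss points is classical in numerical analysis~\cite{dBS}. Bresch and Noble~\cite{BN} rigorously justify a shallow water model for a Newtonian fluid, whose viscosity does not degenerate.

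Our theorems concern the hydrostatic Smagorinsky equations, laterally periodic flow and analytic data, in the limit of small~$\delta$. They exclude bores, drying and stagnation. The calibration of~\cite{RGS} gives $\delta\approx0.45$ and $\delta^2/25\approx0.008$. Our constants are not explicit, so we claim no numerical error bound at that value.

\section{Differential equations of the hydrostatic flow}
\label{sec:eq}

\paragraph{Closure and scaling}
As in~\cite{RGS}, the eddy viscosity is $c_t\eta^2$ times the norm of the strain rate tensor, and the calibrated constants are $c_t=1/50$ and $c_u=11/6$. Put $\kappa=c_t/\sqrt2$, $\zeta=(z-b)/\eta$ and $\Phi(a)=|a|a$. The hydrostatic approximation keeps only the vertical shear of the lateral velocity~$u$ in the stress, which is then $\kappa\Phi(u_\zeta)$. Uniform flow under lateral gravity~$g_x$ has $u_\zeta=\delta\uu\sqrt{1-\zeta}$ and $g_x\eta=\kappa\delta^2\uu^2$. So we measure $x$ and~$t$ in units of $1/(\kappa\delta^2)$, write $G=g_x/(\kappa\delta^2)$, and hold $G$ and~$g$ fixed as $\delta\to0$. With $f=G-g\nabla(\eta+b)$, the equations are
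\begin{gather}
\eta_t+\nabla\cdot(\eta\uu)=0\,,\label{eq:mass}\\
u_t+u\cdot\nabla u+\omega u_\zeta=f+\frac{\partial_\zeta\Phi(u_\zeta)}{\delta^2\eta}\,,\qquad
\eta\omega=-\nabla\cdot\Big(\eta\int_0^\zeta(u-\uu)\,d\zeta\Big),\label{eq:mom}\\
u=c_uu_\zeta\ \text{ on }\zeta=0\,,\qquad u_\zeta=0\ \text{ on }\zeta=1\,.\label{eq:bc}
\end{gather}
Take $x\in\mathbb T^d$ with $d=1$ or~$2$. Outside a thin surface layer, the omitted non-hydrostatic terms are formally of relative size $\kappa^2\delta^2$, where $\kappa^2=2\times10^{-4}$. We do not estimate them.

\paragraph{Shear variables}
Let $s=1-\zeta$, $y=s^{3/2}$ and $r=\sqrt y$, so that the bed is at $s=y=r=1$. Write
\[
\av F=\int_0^1F\,ds\,,\qquad \ell(F)=\av{yF}\,,
\]
and let $\cP_j$ be the polynomials in~$y$ of degree at most~$j$. Let $Ja$ be the function of zero mean with $\partial_\zeta Ja=\sqrt s\,a$. Since $\partial_yJa=-\frac23a$, the operator~$J$ raises degrees by one. We build in the surface condition by setting
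\[
u=\uu+\delta v\,,\qquad v=Ja\,,\qquad A=a|_{s=1}\,.
\]
For fields $v,z$ of zero mean define
\[
\cD z=Dz+z\cdot\nabla\uu\,,\quad
\varpi[v]=\frac1\eta\nabla\cdot\Big(\eta\int_0^sv\,ds\Big),\quad
\cN(v,z)=v\cdot\nabla z+\varpi[v]z_\zeta\,.
\]

\paragraph{Partial differential equations}
The slip condition, the mean of~\eqref{eq:mom}, and the $\zeta$-derivative of~\eqref{eq:mom} become, respectively,
\begin{gather}
\uu=A+\delta\,\ell(a-A)\,,\label{eq:slip}\\
D\uu+\frac{\delta^2}\eta\nabla\cdot\big(\eta\av{v\otimes v}\big)=f-\frac{\Phi(A)}\eta\,,\label{eq:mean}\\
\delta\eta\,(\cD a+\delta Q)=\cL\Phi(a)\,.\label{eq:shear}
\end{gather}
In the last equation $\cD a=Da+a\cdot\nabla\uu$ and, with $\varpi=\varpi[v]$,
\begin{gather*}
Q=v\cdot\nabla a+a\cdot\nabla v-\frac\varpi s\big(sa_s+\tfrac12a\big)-\varpi_sa\,,\\
\cL F=s^{-1/2}(sF)_{ss}=\frac9{16}\Big(F_{rr}+\frac7{3r}F_r\Big).
\end{gather*}
Together with~\eqref{eq:mass}, these equations are equivalent to \eqref{eq:mass}--\eqref{eq:bc}. Multiplying~\eqref{eq:mom} by~$Jp$, for any polynomial $p(y)$, and averaging gives the moment equations
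\begin{equation}
\delta\eta\,\big\langle Jp\,[\cD v+\delta\cN(v,v)]\big\rangle
=\ell\big(p\,[\Phi(A)-\Phi(a)]\big).\label{eq:weak}
\end{equation}

\section{A slow expansion attracts and approximates the flow}
\label{sec:slow}

At $\delta=0$ we have $a=A=\uu$, and obtain the Saint-Venant equations with Ch\'ezy drag: \eqref{eq:mass} and $D\uu=f-\Phi(\uu)/\eta$. Throughout, we fix a smooth solution $(\eta_0,\uu_0)$ of these on $\mathbb T^d\times[0,T]$, with $\eta_0>0$ and $\uu_0\ne0$ everywhere. We assume that its initial values and the bed~$b$ are real analytic. No smallness is assumed.

\subsection{Mean flow is slow and shear is fast}

Put $U=(2\sqrt{g\eta},\uu)$ and $\chi=a-A$. By~\eqref{eq:slip}, $A=\uu-\delta\ell(\chi)$, so that $Da=D\uu+(I-\delta\ell)D\chi$. Eliminating $D\uu$ from~\eqref{eq:shear} gives
\begin{align}
U_t+\textstyle\sum_jS_j(U)\partial_jU&=F_0(x,U,\delta\chi)+\delta^2F_1(U,\chi)[\nabla U,\nabla\chi]\,,\label{eq:S1}\\
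\chi_t+\uu\cdot\nabla\chi&=\delta^{-1}K(U,\chi)\chi+H_0(x,U,\chi)+H_1(U,\chi)[\nabla U,\delta\nabla\chi]\,.\label{eq:S2}
\end{align}
The matrices~$S_j$ are symmetric and linear in~$U$, the maps $F_1$ and~$H_1$ are linear in their bracketed arguments, and
\[
K(U,\chi)\psi=\eta^{-1}(I-\delta\ell)^{-1}\big[\Phi'(a)\cL\psi+\tfrac9{16}\Phi''(a)(\chi_r,\psi_r)\big].
\]
Across the depth we use $L^2=L^2(0,1;dr)$ and
\[
V=\{\psi\in H^1:\psi(1)=0\}\,,\qquad W=\{\psi\in H^2\cap V:\psi_r(0)=0\}\,,
\]
normed by the $L^2$ norms of $\psi_r$ and~$\psi_{rr}$ respectively. Two properties of the system matter.

\paragraph{Analyticity}
Where $\eta>0$, $\uu\neq0$, and $\delta$ and $\|\chi\|_V$ are small, all the coefficients are analytic in $(x,U,\chi,\delta)$ with $\chi\in V$. Here $K$ is a bounded operator $W\to L^2$, $H_0$ and $H_1$ take values in~$L^2$, and $F_1$ and $H_1$ are bounded on $\nabla\chi\in L^2$. Indeed, $H^1(0,1)$ is an algebra of bounded functions, and $J:L^2\to L^\infty$ is bounded. Also $\varpi/s$ and $\varpi_s$ are bounded by $\sup|\nabla\cdot(\eta v)|/\eta$, and $sa_s=\frac34ra_r$. Finally, Hardy's inequality bounds $\psi_r/r$ by $2\psi_{rr}$ in~$L^2$.

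\paragraph{Coercivity}
We have $K(U,0)=M\cL+O(\delta)$, where the matrix $M=\Phi'(\uu)/\eta$ is symmetric and at least $|\uu|/\eta$. For $\psi\in W$,
\[
2\int_0^1\frac{\psi_{rr}\cdot M\psi_r}r\,dr=(\psi_r\cdot M\psi_r)\big|_{r=1}+\int_0^1\frac{\psi_r\cdot M\psi_r}{r^2}\,dr\ge0\,,
\]
because $|\psi_r|^2=o(r)$ as $r\to0$. Hence, near the Saint-Venant flow, there is $c_0>0$ with
\begin{equation}
\int_0^1\psi_{rr}\cdot M\cL\psi\,dr\ge c_0\int_0^1|\psi_{rr}|^2dr\,.\label{eq:coer}
\end{equation}
Thus the degenerate viscosity is uniformly parabolic in the variable~$r$.

\medskip
Call a formal series $\sum\delta^jF_j$ \emph{graded} if $F_j\in\cP_j$ for each~$j$. Products and smooth functions of graded series are graded.

\begin{lemma}\label{lem:exp}
System \eqref{eq:S1}--\eqref{eq:S2} has a unique formal solution $U=\sum_{j\ge0}\delta^jU_j$, $\chi=\sum_{j\ge1}\delta^j\chi_j$, smooth in $(x,t)\in\mathbb T^d\times[0,T]$, in which $U_0$ is the given flow and $U_j(0)=0$ for $j\ge1$. The corresponding series~$a$ is graded, and each $\chi_j(0)$ is analytic in~$x$.
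\end{lemma}

\begin{proof}
Order~$\delta^{j-1}$ of~\eqref{eq:S2} gives $M(U_0)\cL\chi_j$ in terms of lower orders. Order~$\delta^j$ of~\eqref{eq:S1} is a linear symmetric hyperbolic system for~$U_j$ with a known source, and so is solvable on $[0,T]$. Since $\cL y^j=\frac{3j}2(\frac{3j}2+1)y^{j-1}$, the operator~$\cL$ maps $\cP_j\cap V$ bijectively onto~$\cP_{j-1}$. In~\eqref{eq:shear}, $\cD$ preserves degree and comes with the factor~$\delta$, while $Q$ adds one to the degree and comes with~$\delta^2$. Induction gives the grading. At $t=0$ the equations eliminate all time derivatives in favour of lateral derivatives of the analytic data.
\end{proof}

We call this series the \emph{slow expansion}. Since $\cL y=15/4$, it begins
\begin{equation}
\delta\chi_1=-\tfrac4{15}(1-y)\,e\,,\qquad e=\delta\,M(U_0)^{-1}\big(D\uu_0+\uu_0\cdot\nabla\uu_0\big).\label{eq:chi1}
\end{equation}
The next theorem supplies, for the physical boundary conditions, counterparts of the three properties that~\cite{RGS} draws from centre manifold theory. Hats denote Fourier coefficients in~$x$.

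\begin{theorem}\label{thm:slow}
Fix $N\ge1$, and let $(U^N,\chi^N)$ be the slow expansion truncated after~$\delta^N$. There are constants $\Gamma,c,C>0$ such that the following hold for all small~$\delta$. Suppose that $U(0)=U_0(0)$ and
\[
\varepsilon^2:=\sum_k(1+|k|)^8e^{2\Gamma\delta|k|}\big\|\hat\chi_k(0)-\hat\chi^N_k(0)\big\|_V^2\le c^2\delta\,.
\]
\begin{enumerate}
\item A solution of \eqref{eq:S1}--\eqref{eq:S2} exists on the whole of $[0,T]$.
\item The shear is attracted: $\sup_{x,s}|\chi-\chi^N|\le C(\varepsilon e^{-ct/\delta}+\delta^{3/2}\varepsilon+\delta^{N+1})$.
\item The mean flow is approximated: $\sup_x|U-U^N|\le C(\delta^2\varepsilon+\delta^{N+1})$.
\end{enumerate}
\end{theorem}

\subsection{Energy estimates prove the theorem}

Hydrostatic equations lose a lateral derivative~\cite{GMV}, and a standard remedy is a shrinking radius of analyticity~\cite{KTVZ}. In our scaling every such loss carries a factor~$\delta$. A radius of order~$\delta$ therefore lasts for the whole interval.

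\paragraph{Norms}
Let $\sigma\le1$ and $\Lambda\geq1$ be constants chosen below. Put $\rho(t)=\delta e^{\Lambda(T-t)}$ and $\Gamma=e^{\Lambda T}$, and take $\delta$ so small that $\Gamma\delta\le\delta^{1/2}$. Define
\[
\Theta(k)=(1+\sigma|k|)^3e^{\rho|k|}\,,\qquad \|F\|^2=\sum_k\Theta(k)^2\|\hat F_k\|^2,
\]
where $\|\hat F_k\|$ is the $L^2$ norm across the depth unless another space is indicated. Let $\|\cdot\|_0$ be the weaker norm with weight $(1+\sigma|k|)^2$. Since $d\le2$, Young's inequality shows that both norms bound the supremum in~$x$, and satisfy $\|FF'\|\le C\|F\|\|F'\|$ for any bounded bilinear product. Until $\Lambda$ is fixed, constants~$C$ may depend on~$\sigma$ but not on $\Lambda$ or~$\delta$.

\paragraph{Reference flow}
Let $(U^*,\chi^*)$ be the Fourier truncation of $(U^N,\chi^N)$ to $|k|\le\delta^{-1/2}$. The truncation changes these smooth functions by less than any power of~$\delta$ in every Sobolev norm. At $t=0$ the same is true in the norms used below, because the data are analytic. The functions $U^*$ and $\chi^*/\delta$ extend to the strip $|\operatorname{Im}x|\le\delta^{1/2}$, with each derivative bounded uniformly in~$\delta$.

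Expand any coefficient of \eqref{eq:S1}--\eqref{eq:S2} in a Taylor series about $(U^*,\chi^*)$. By Cauchy's estimates and a shift of contour, its Taylor coefficients grow at most geometrically in the norm~$\|\cdot\|$. The product inequality then shows that it is bounded and Lipschitz, in either norm, on a ball of fixed radius about $(U^*,\chi^*)$, with $\chi$ measured in~$V$.

Let $R$ consist of the residual of $(U^*,\chi^*)$ in~\eqref{eq:S1} and $\delta$ times its residual in~\eqref{eq:S2}. It is $O(\delta^{N+1})$ in Sobolev norms, and it is bounded with its derivatives in the strip. The inequality $e^{\rho|k|}\le3+(\rho|k|)^{N+2}e^{\rho|k|}$ gives $\|R\|\le C\delta^{N+1}$ for small~$\delta$.

\paragraph{Error equations}
Put $\xi=U-U^*$, $\psi=\delta(\chi-\chi^*)$ and $Y=(\xi,\psi)$. With $M^*=M(U^*)$,
\begin{equation}
\xi_t+\textstyle\sum_jS_j(U^*)\partial_j\xi=f_1\,,\qquad
\psi_t+\uu^*\cdot\nabla\psi-\delta^{-1}M^*\cL\psi=f_2\,.\label{eq:err}
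\end{equation}
Let $P=1+\rho|\nabla|$ and
\[
\cE=\|P^{1/2}Y\|^2+\delta^{-1}\|\psi_r\|^2,\qquad X=\delta^{-1}\|\psi_{rr}\|\,,\qquad Z=\|PY\|\,.
\]
Suppose for the moment that $\cE\le\delta^2$. Then $\|\xi\|\le\delta$ and $\|\chi_r\|\le C\delta^{1/2}$. The Lipschitz bounds give, in either norm,
\begin{align}
\|f_1\|&\le C\big(\|\xi\|+\|\psi_r\|+(\delta^2+\|\xi\|)\|\nabla\xi\|+\delta\|\nabla\psi\|\big)+\|R\|\,,\label{eq:f1}\\
\|f_2\|&\le C\big(\delta\|\xi\|+\delta\|\nabla Y\|+\delta^{-1/2}\|\psi_{rr}\|\big)+\|R\|\,.\label{eq:f2}
\end{align}
The only singular contribution to $f_2$ is
\[
\delta^{-1}[K(U,\chi)-M^*\cL]\psi+[K(U,\chi)-K(U^*,\chi^*)]\chi^*.
\]
Its first bracket has norm $O(\delta^{1/2})$. Its second term is at most $C(\delta\|\xi\|+\|\psi_r\|)$, because $\chi^*=O(\delta)$ in~$W$.

\paragraph{Main estimate}
Apply the Fourier multiplier~$\Theta$ to~\eqref{eq:err}. Its time dependence adds $\Lambda(P-1)\Theta Y$ to the left side. To bound the commutators use
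\[
|\Theta(k)-\Theta(l)|\le 3\,(1+|k-l|)^3e^{\rho|k-l|}\Big(\frac\sigma{1+\sigma|l|}+\rho\Big)\Theta(l)\,.
\]
By Young's inequality, the commutators with the two transport operators are at most~$CZ$. The commutator with $\delta^{-1}M^*\cL$ is at most $C_0(\sigma+\rho)X$, with $C_0$ independent of~$\sigma$. Since $\delta\le\rho\le\delta^{1/2}$, the whole right side of the weighted system has norm at most
\[
\mathcal F=CZ+(C_0\sigma+C\delta^{1/2})X+2\|R\|\,.
\]
First take the inner product of the $\psi$-equation with $-\delta^{-1}\Theta\psi_{rr}$. By~\eqref{eq:coer},
\[
\frac1{2\delta}\frac d{dt}\|\psi_r\|^2+c_0X^2\le C\cE+X\mathcal F\,.
\]
Then take the inner product of both equations with $P\Theta Y$. The transport terms contribute at most~$CZ^2$, since their coefficients are symmetric and have commutators of norm $O(\rho)$ with~$P$. The term from $dP/dt\le0$ has the favourable sign. Hence
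\[
\frac12\frac d{dt}\|P^{1/2}Y\|^2+\Lambda Z^2\le\Lambda\cE+CZ^2+CXZ+Z\mathcal F\,.
\]
Add the two inequalities. Choose $\sigma$ with $C_0\sigma\le c_0/8$, then $\Lambda$ large, then $\delta$ small. This gives $d\cE/dt+c_0X^2+Z^2\le C\cE+C\|R\|^2$, and therefore
\begin{equation}
\sup_t\cE+\int_0^T(X^2+Z^2)\,dt\le C\mu^2,\qquad \mu=\delta^{1/2}\varepsilon+\delta^{N+1}.\label{eq:apriori}
\end{equation}
For small $c$ and~$\delta$ the right side is below $\delta^2/2$. By continuity, the supposition $\cE\le\delta^2$ holds throughout.

\paragraph{Existence}
Project~\eqref{eq:err} onto finitely many Fourier modes in~$x$ and finitely many of the functions $\cos(j+\frac12)\pi r$. The projection commutes with $\Theta$, $P$ and~$\partial_r^2$. So~\eqref{eq:apriori} holds for the resulting ordinary differential equations, which are thus solvable on $[0,T]$. At fixed~$\delta$, the approximations~$\psi$ are bounded in $L^2_tH^3_xW$, the approximations $Y$ are bounded in $L^2_tH^4_x$, and their time derivatives are bounded in $L^2_tH^3_x$. By the Aubin--Lions lemma, a subsequence converges strongly with $\xi\in L^2_tH^2_x$ and $\psi\in L^2_tH^2_xV$. The coefficients then converge boundedly almost everywhere, and the equations are linear in the remaining derivatives. The limit is a solution that satisfies~\eqref{eq:apriori}.

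\paragraph{Attraction and approximation}
Repeat the first test in the norm $\|\cdot\|_0$. Use~\eqref{eq:f2}, $\|\psi_r\|_0\le\|\psi_{rr}\|_0$ and $\|\nabla Y\|_0\le C\|Y\|\le C\mu$. The result is
\[
\frac1\delta\frac d{dt}\|\psi_r\|_0^2+\frac{c_0}{\delta^2}\|\psi_r\|_0^2\le C(\delta^2\mu^2+\delta^{2N+2})\,.
\]
Thus $\|\psi_r\|_0\le C(\delta\varepsilon e^{-c_0t/2\delta}+\delta^{5/2}\varepsilon+\delta^{N+2})$, which proves property~2. Next, \eqref{eq:f1}, $\|\nabla\xi\|_0\le C\mu\le C\delta$ and $\|\nabla\psi\|_0\le C\delta X$ give
\[
\frac d{dt}\|\xi\|_0\le C\big(\|\xi\|_0+\|\psi_r\|_0+\delta^2\mu+\delta^2X+\delta^{N+1}\big).
\]
Integrating with the help of~\eqref{eq:apriori} proves property~3. \qed

\section{Low order models attain high accuracy}
\label{sec:models}

\subsection{Quadrature defines the models}

Let $y_1,\dots,y_n\in(0,1)$ be the Gauss nodes of the measure $y(1-y)\,ds$. Let $w_i>0$ be the Gauss weights divided by $1-y_i$. Then
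\begin{equation}
\ell(F)=\sum_iw_iF(y_i)\quad\text{for every }F\in\cP_{2n}\text{ with }F(1)=0\,.\label{eq:quad}
\end{equation}
Let $L_i\in\cP_{n-1}$ be the Lagrange polynomials of the nodes, and put $\phi_i=JL_i$. \emph{Model~$n$} has the fields $\eta,\uu,B_1,\dots,B_n$. It consists of \eqref{eq:mass} and~\eqref{eq:mean}, with
\begin{subequations}\label{eq:mn}
\begin{gather}
v=\sum_iB_i\phi_i\,,\qquad \uu=A+\delta\sum_iw_i(B_i-A)\,,\\
\delta\eta\,\big\langle\phi_i\,[\cD v+\delta\cN(v,v)]\big\rangle=w_i\,[\Phi(A)-\Phi(B_i)]\,,\qquad i=1,\dots,n\,.\label{eq:mnb}
\end{gather}
\end{subequations}
Model~0 is the Saint-Venant system. For $n=1$ the moments $\av y=\frac25$, $\av{y^2}=\frac14$ and $\av{y^3}=\frac2{11}$ give
\[
y_1=\tfrac5{11}\,,\quad w_1=\tfrac{11}{40}\,,\quad \phi_1=\tfrac23\big(\tfrac25-y\big),\quad
\av{\phi_1^2}=\tfrac1{25}\,,\quad\av{\phi_1^3}=-\tfrac4{1375}\,.
\]
An integration by parts shows that
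\[
\av{\phi_1\cN(v,v)}=\av{\phi_1^3}\Big[B\cdot\nabla B+\frac B{2\eta}\nabla\cdot(\eta B)\Big].
\]
Hence Model~1 is~\eqref{eq:m1}.

Every model dissipates energy. Multiply~\eqref{eq:mean} by $\eta\uu$ and~\eqref{eq:mnb} by~$\delta B_i$, add, and use $\eta\av{v\cdot\cN(v,v)}=\frac12\nabla\cdot(\eta\av{|v|^2v})$. This gives
\begin{align*}
&\frac d{dt}\int\Big[\frac\eta2\big(|\uu|^2+\delta^2\av{|v|^2}\big)+\frac g2(\eta+b)^2\Big]dx\\
&\qquad=\int\Big[\eta\,G\cdot\uu-\Big(1-\delta\sum_iw_i\Big)|A|^3-\delta\sum_iw_i|B_i|^3\Big]dx\,.
\end{align*}
Let $q_n=\prod_i(y-y_i)$. Applying~\eqref{eq:quad} to $1-q_n^2/q_n(1)^2$ shows that $\sum w_i<\frac25$. So both cubic terms dissipate, for every $c_u\ge0$.

For $d=1$, model~\eqref{eq:m1} is strictly hyperbolic whenever $\eta>0$. With $\beta=\delta B/5$ and $q=2\beta/11$, its characteristic speeds $\uu+c$ solve
\[
(c+3q)(c^2-g\eta-\beta^2)-2\beta^2(c-q)=0\,.
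\]
If $\beta\ne0$, the left side has the sign of~$q$ at $c=-3q$ and the opposite sign at $c=q$, so there are three distinct real roots. If $\beta=0$, the roots are $0$ and $\pm\sqrt{g\eta}$.

\subsection{Each shear field gains two orders}

In the variables $U$ and $\chi=(B_i-A)_{i=1}^n$, each model again has the form \eqref{eq:S1}--\eqref{eq:S2}. The operator~$\cL$ is replaced by $\cL_n=-m^{-1}\operatorname{diag}(w_i)$, where $m_{ij}=\av{\phi_i\phi_j}$. This matrix is self-adjoint and negative definite in the inner product defined by~$m$. So each model has its own slow expansion. Theorem~\ref{thm:slow} holds for it with the same proof, on replacing both $\cL$ and~$\partial_r^2$ by~$\cL_n$, and $\int|\psi_r|^2dr$ by $\sum w_i|\psi_i|^2$. In this subsection, primes on fields denote those of Model~$n$.

\begin{theorem}\label{thm:main}
Fix $n\ge0$. Start both the Smagorinsky equations \eqref{eq:mass}--\eqref{eq:bc} and Model~$n$ from the depth and mean velocity $(\eta_0,\uu_0)(0)$. Give each the initial shear~$\chi$ of its own slow expansion, truncated after $\delta^{2n-1}$ (so $\chi=0$ if $n=0$). For all small~$\delta$ both have solutions on $[0,T]$, and, uniformly in $x$ and~$t$,
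\[
|\eta-\eta'|+|\uu-\uu'|\le C\delta^{2n+2},\qquad
|A-A'|\le C\delta^{2n+2}+C\delta^{2n+1}e^{-ct/\delta}.
\]
\end{theorem}

The second bound controls the bed stress. For model~\eqref{eq:m1} the initial shears are explicit: they are~\eqref{eq:chi1} and $B-A=-\frac8{55}e$. Other nearby initial shears are covered by Theorem~\ref{thm:slow}.

\begin{lemma}\label{lem:match}
The slow expansions of $U$ and~$A$ agree with those of $U'$ and~$A'$ up to and including order~$\delta^{2n+1}$.
\end{lemma}

\begin{proof}
We use two facts about moments. For $q\in\cP_i$ write $\int_0^s(q-\av q)\,ds=sq^\dagger$. Then $q^\dagger\in\cP_i$ vanishes at $y=1$, and integration by parts gives
\begin{equation}
\av{q\,JE}=\ell(q^\dagger E)\quad\text{for every function }E\,.\label{eq:adj}
\end{equation}
Next let $q\in\cP_i$ and $v\in\cP_j$, and let $v$ and~$z$ have zero mean. Then
\begin{equation}
\begin{gathered}
\av{q\,\cN(v,z)}\text{ and }\av{q\,\cN(z,v)}\text{ are linear in the moments}\\
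\av{y^lz},\ l\le i+j,\text{ and their lateral derivatives.}
\end{gathered}\label{eq:tri}
\end{equation}
To see this, integrate the terms in~$\varpi$ by parts. The function~$\varpi$ vanishes at both ends, $q\varpi[v]\in s\cP_{i+j}$, and $qv_\zeta\in\partial_\zeta\cP_{i+j}$.

Let $a'\in\cP_n$ take the values $A'$ at $y=1$ and $B_i$ at~$y_i$. Then $z:=Ja'-v'$ equals $Jq_n$ times the coefficient of~$y^n$ in~$a'$. By \eqref{eq:adj} and~\eqref{eq:quad}, $z$ is orthogonal to~$\cP_n$.

\emph{Step 1: the model's series is graded.} By Lemma~\ref{lem:exp}, the exact series~$a$ truncated after~$\delta^n$ lies in~$\cP_n$, and its coefficient of $y^n$ is $O(\delta^n)$. Insert its nodal values into the model. The error in~$v$ is $O(\delta^n)$, and $v$ always enters with a factor~$\delta$. The quadrature is exact to order~$\delta^n$. So the model equations hold with errors $O(\delta^{n+1})$. Uniqueness of the model's recursion implies that $a'-a$ and $U'-U$ are $O(\delta^{n+1})$. Hence $a'$ is graded, and $z=O(\delta^n)$.

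\emph{Step 2: residuals.} Insert $(U',a')$ into the exact equations, with $v=Ja'$. Equations \eqref{eq:mass} and~\eqref{eq:slip} hold exactly. By orthogonality, the residual of~\eqref{eq:mean} comes only from $\delta^2\av{z\otimes z}=O(\delta^{2n+2})$.

We claim that the residual of~\eqref{eq:weak} is $O(\delta^{2n+1-i})$ for $p\in\cP_i$. For $i\ge n$ this follows from Step~1. For $i<n$ there are three contributions.
\begin{itemize}
\item The term $\av{Jp\,\cD z}$ vanishes, since $Jp\in\cP_n$.
\item The coefficient of~$\delta^j$ in $p[\Phi(A')-\Phi(a')]$ has degree at most $i+j$. So the quadrature is exact for $j\le2n-i$.
\item The quadratic terms differ by $\delta^2\av{Jp\,[\cN(Ja',z)+\cN(z,v')]}$. The coefficients of~$\delta^j$ in $Ja'$ and~$v'$ have degree at most $j+1$. By~\eqref{eq:tri}, they contribute only if $i+j+2>n$. The order in~$\delta$ is then at least $2+n+j\ge2n+1-i$.
\end{itemize}

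\emph{Step 3: induction.} Let $a-a'=E=\sum\delta^jE_j$. We show, for $j=0,\dots,2n+1$ in turn, that
\begin{equation}
U_j=U_j'\,,\qquad A_j=A_j'\,,\qquad\ell(pE_j)=0\ \text{ for }\deg p\le2n-j\,.\label{eq:ind}
\end{equation}
This is clear for $j=0$. Assume it below order~$j$. Since $\ell(E_{j-1})=0$, equation~\eqref{eq:slip} gives $A_j-A_j'=\uu_j-\uu_j'$. In~\eqref{eq:mean}, the difference of the fluxes is
\[
\delta^2\av{Ja\otimes JE+JE\otimes Ja'}\,.
\]
By~\eqref{eq:adj}, its coefficient of~$\delta^j$ consists of terms $\ell(pE_{j-2-l})$ with $\deg p\le l+1$. These vanish, because $l+1\le2n-(j-2-l)$. So $U_j-U_j'$ solves a homogeneous linear hyperbolic system with zero data. It is therefore zero, and so is $A_j-A_j'$.

Now let $p$ have degree $i\le2n-j$, and take the difference of~\eqref{eq:weak} at order~$\delta^j$. By Step~2 there is no residual at this order. Write $\Phi(a)-\Phi(a')=\Psi E$, where $\Psi=\int_0^1\Phi'(a'+\tau E)\,d\tau$ is graded with leading term $\Phi'(\uu_0)$. By \eqref{eq:adj} and~\eqref{eq:tri}, we find that $\Phi'(\uu_0)\ell(pE_j)$ is a linear combination of moments $\ell(y^hE_{j-l})$, with $l\ge1$ and $h\le i+l$, and of their derivatives in $x$ and~$t$. All these vanish, because $i+l\le2n-(j-l)$. The matrix $\Phi'(\uu_0)$ is invertible, so~\eqref{eq:ind} follows.
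\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:slow} to both systems with $N=2n+1$. The data have $\varepsilon=O(\delta^{2n})$ if $n\ge1$, and $\varepsilon=O(\delta)$ if $n=0$. By property~3, both mean flows lie within $O(\delta^{2n+2})$ of their truncated expansions. These coincide by Lemma~\ref{lem:match}. The bound on $A-A'$ follows from property~2, the relation $A=\uu-\delta\ell(\chi)$ and its analogue in~\eqref{eq:mn}.
\end{proof}

\subsection{Channel flow compares the coefficients}
\label{sec:channel}

All the models reproduce the exact drag coefficient $\kappa\delta^2$ of uniform flow. The uniform flow equation of~\cite{RGS} gives instead $\kappa(1+c_u)/(c_u+\frac12)^3$. This is too large by the factor $1+\frac3{10}\delta+O(\delta^2)$, or by 11\% at $c_u=11/6$. Recalibration can absorb that error, but differences remain in unsteady flow.

Substituting $B=\uu+O(\delta)$ into~\eqref{eq:m1} leaves the two-field equation
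\[
\Big(1+\frac{\delta^2}{25}\Big)D\uu+\frac{\delta^2}{25}\Big[\uu\cdot\nabla\uu+\frac1\eta\nabla\cdot(\eta\uu\otimes\uu)\Big]=f-\frac{|\uu|\uu}\eta+O(\delta^3)\,.
\]
Gravity is thus reduced by the factor $1-\delta^2/25+\cdots$, where \cite{RGS} has $1-\delta^2/12+\cdots$. For $d=1$, a flat bed, the calibrated constants and unscaled variables,
\[
\uu_t\approx-0.00281\frac{|\uu|\uu}\eta+0.992\,(g_x-g\eta_x)-1.024\,\uu\uu_x-0.0080\frac{\uu^2}\eta\eta_x\,.
\]
The corresponding coefficients are $0.00311$, $0.985$, $1.045$ and $0.015$ in~\cite{RGS}. At higher order in~$\gamma$ they are $0.00293$, $0.993$, $1.025$ and $0.0082$ in~\cite{CR14}. The later values are much closer to ours.

\subsection{Lateral mixing depends on the Froude number}

Take $d=1$ and a flat bed. Perturb the uniform flow $\eta=1$, $\uu=u>0$, $G=u^2$ in proportion to $e^{ikx+\lambda t}$. Put $\Omega=\lambda+iku$ and $\Fr=u/\sqrt g$. The amplitudes in~\eqref{eq:m1} satisfy $\Omega\hat\eta=-ik\hat u$ and
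\begin{gather*}
(\Omega+2u)\hat u+(ikg-u^2)\hat\eta+\frac{\delta^2}{25}\big[ik(u^2\hat\eta+2u\hat B)+\mathcal R\big]=0\,,\\
\mathcal R:=\Omega\hat B+iku\hat u-\frac{2\delta}{55}iku(3\hat B+u\hat\eta)=\frac{55u}{4\delta}(\hat A-\hat B)\,.
\end{gather*}
The slow modes have $\hat B=\hat u-\frac{4\delta}{55u}(\Omega+iku)\hat u+O(\delta^2)$, and so
\begin{multline}
\Omega^2+2u\Omega+iku^2+gk^2+\frac{\delta^2}{25}\big[\Omega^2+3iku\Omega+k^2u^2\big]\\
-\frac{2\delta^3}{1375}\Big[iku(3\Omega-iku)+\frac2u\Omega(\Omega+iku)(\Omega+2iku)\Big]=O(\delta^4)\,.\label{eq:disp}
\end{multline}
By Lemma~\ref{lem:match}, the slow expansion of the Smagorinsky equations obeys the same relation.

For large~$k$, the leading order gives gravity waves with $\Omega\sim\mp ik\sqrt g$. The coefficient of~$\delta^3$ in~$\lambda$ is then dominated by the cubic term of~\eqref{eq:disp}, which contributes $-\frac12\nu_\pm k^2$. In unscaled variables,
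\begin{equation}
\nu_\pm=\frac{4\delta}{1375\,\kappa}\,\eta\uu\,\Big(1\mp\frac1\Fr\Big)\Big(2\mp\frac1\Fr\Big),\qquad\frac{4\delta}{1375\,\kappa}\approx0.092\,.\label{eq:nu}
\end{equation}
The upper sign is for the wave travelling downstream relative to the fluid. As the limit $\delta\to0$ is taken first, \eqref{eq:nu} describes periods that are short compared with the friction time but long compared with the vertical mixing time.

A mixing term $\nu\uu_{xx}$ would damp both waves at the same rate $\frac12\nu k^2$. The earlier models take $\nu\approx0.26\,\eta\uu$~\cite{RGS} and $\nu\approx0.178\,\eta\uu$~\cite{CR14} at every Froude number. Formula~\eqref{eq:nu} tends to $0.184\,\eta\uu$ as $\Fr\to\infty$, but differs greatly in subcritical flow. At $\Fr=0.2$ it gives $\nu_+\approx1.1\,\eta\uu$ and $\nu_-\approx3.9\,\eta\uu$. For $\frac12<\Fr<1$ it gives $\nu_+<0$, which no positive mixing term can reproduce. This is the reason to retain the field~$B$, which represents the effect within a hyperbolic, energy dissipating system.

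\subsection{The roll wave threshold is exact}

Now fix any~$\delta$ and consider long waves, with $\Omega=O(k)$ and $\hat\chi=O(k)$. In the linearisations of~\eqref{eq:mean}, and of~\eqref{eq:weak} with $p=1$, the perturbation of~$v$ appears only under a derivative. So it may be replaced by $\phi_1\hat u$, with error $O(k^2)$. By~\eqref{eq:slip}, the right side of~\eqref{eq:weak} linearises exactly to $2u(\hat A-\hat u)/\delta$. The same two statements hold for each Model~$n$ with $n\ge1$.

Hence the Smagorinsky equations and these models all satisfy~\eqref{eq:disp} with $O(k^3)$ in place of $O(\delta^4)$. Expanding about $\Omega=-\frac12iku$ gives
\[
\operatorname{Re}\lambda=\frac{uk^2}2\Big[\frac14-\frac{9\delta^2}{100}+\frac{\delta^3}{275}-\frac1{\Fr^2}\Big]+O(k^3)\,.
\]
No power of~$\delta$ has been neglected here. The calibrated constants give a critical Froude number of $2.07$. The critical slope $\kappa\delta^2\Fr^2$ is then $1.22\%$, where the model of~\cite{RGS} predicts $1.38\%$.

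\section{Conclusion}

The hydrostatic Smagorinsky equations can be reduced to depth averaged models without altering their boundary conditions. For small~$\delta$, a slow expansion attracts nearby shear profiles and approximates the flow for the whole smooth life of the Saint-Venant solution. Gauss quadrature converts this expansion into energy dissipating models with proved error $O(\delta^{2n+2})$. The first of them, \eqref{eq:m1}, gives the exact channel drag, the exact long wave threshold, and the dependence of lateral mixing on the Froude number.

Two extensions remain open. One is to bound the non-hydrostatic terms, which are not analytic where the strain rate vanishes at the surface. The other is to allow flow reversal, as in tides, during which the eddy viscosity and the separation of time scales both disappear.

\end{document}
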